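\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\Es}{{\cal E}_{\rm sym}}
\newcommand{\Er}{{\cal E}_{\rm reg}}
\newcommand{\gs}{\gamma_{\rm sym}}
\begin{document}

\begin{center}
{\Large\bf The Threshold for Chiral Symmetry Breaking in\\[4pt]
Dilaton-Deformed Gauge/Gravity Duals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf\small Abstract}
\medskip
{\small\noindent
We determine analytically the ground state of a D7-brane probe in the
Constable-Myers geometries, where chiral symmetry breaking has so far been
established numerically. The probe energy depends on the background through one
dilaton exponent $\Delta$. For $\Delta>2$ and any quark mass, we prove that among
the embeddings which avoid the naked singularity there is a unique one of lowest
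energy, and that it carries a condensate. When embeddings ending on the
singularity are also admitted, there is a single critical exponent,
$2.75\le\Delta_c\le2.8$. Above it the regular embedding is the absolute minimum for
every mass, even if a thin shell around the singularity costs no energy. Below it
the massless minimum is chirally symmetric. The transition is of first order, and
the symmetric embedding becomes unstable only at $\Delta=3$. The background in
which the effect was first found lies above the threshold. The
Gubser-Kehagias-Sfetsos flow lies below it, so that its symmetry breaking
embedding is not the absolute minimum of the Dirac-Born-Infeld energy.}

\section{Introduction}

The AdS/CFT correspondence \cite{Mal} turns some questions about strongly coupled
gauge theories into geometry. Quarks may be added by means of probe D7-branes
\cite{KK}. Their axial $U(1)$ symmetry then rotates the plane transverse to the
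probe, and the quark mass $m$ and condensate $c$ are read off from the asymptotic
position of the brane in this plane.

Babington, Erdmenger, Evans, Guralnik and Kirsch \cite{BEEGK} placed such a probe
in the non-supersymmetric background of Constable and Myers \cite{CM}. They found
numerically that the brane bends away from the naked singularity, leaving a
condensate and a Goldstone boson at $m=0$. Evans and Shock \cite{ES} refined the
computation and obtained $c=1.86$. Similar numerical solutions were found by
Ghoroku and Yahiro \cite{GY} in the dilaton flow of \cite{Gub,KS}, and by Bak and
Yee \cite{BY} in a family which includes non-confining backgrounds. In all these
cases the probe action has the same form, with different values of an exponent
$\Delta$. The closest analytic work is by Evans, Shock and Waterson \cite{ESW}.
They observed that a spherical D7-brane has an equilibrium radius $w_*$ when
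$\Delta>2$, and proposed its existence as a test for chiral symmetry breaking.

This leaves open whether the numerical solutions are ground states. There is
always a second massless solution, which is straight and chirally symmetric. In
\cite{BEEGK,GY} it is set aside because it meets the singularity. Its energy is
finite, however, and it must be compared with that of the curved solution, as is
done for other probe systems \cite{Albash,MMT,FPS}. So must the energy of every
other embedding.

In this paper we carry out this comparison. We consider a single probe without
world-volume flux, invariant under the four-dimensional Poincar\'e group, and
assume no symmetry in the six internal directions. Uniqueness is always meant up
to the $U(1)$ rotation when $m=0$. In units where the singularity is at $w=1$, we
prove the following for $\Delta<4$, a range containing all the backgrounds above.

\begin{itemize}
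\item[(A)] For $\Delta>2$ and each $m\ge0$ there is a unique embedding $\gamma_m$
of lowest energy among those that avoid the singularity. It has $c>0$ and lies in
$w>w_*$, where
\beq\label{wstar}
w_*^4=\tfrac12\big(\Delta+\sqrt{\Delta^2-4}\big).
\eeq
For $\Delta\ge9/4$ the massless condensate obeys $c\ge w_*^3/\sqrt2$. For
$\Delta<2$ and $m=0$ this class of embeddings has no minimum.

\item[(B)] Admit also embeddings that end on the singularity. There is a number
$\Delta_c$, with
\beq\label{main}
2.75\le\Delta_c\le2.8,
\eeq
such that for $\Delta<\Delta_c$ the symmetric embedding is the unique minimum at
$m=0$, while for $\Delta>\Delta_c$ the unique minimum is $\gamma_m$, for every
$m\ge0$. The latter statement survives if the energy in a sufficiently thin shell
around the singularity is replaced by any non-negative quantity.

\item[(C)] The symmetric embedding has a negative mode if and only if $\Delta>3$.
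\end{itemize}

The background of \cite{BEEGK} has $\Delta=\sqrt{39}/2\approx3.12$, so the
conclusion reached there is now proved, and against all competitors. Statement (A)
shows that the test of \cite{ESW} is sharp among regular embeddings. Statement (B)
shows that it does not decide the absolute minimum, and to our knowledge the
threshold $\Delta_c$ is new. In particular the backgrounds of \cite{GY,BY} have
$\Delta\le\sqrt6<\Delta_c$.

Our methods are related to calibrations \cite{HL} and their one-sided version
\cite{DP}. The convexity used in section 3.2 is of a kind known from
isoperimetric problems in warped products \cite{Raf,Howe}. No differential
equation is integrated numerically: the decimals in the proofs are values of
explicit expressions.

The paper is organised as follows. Section 2 reduces the problem to one about
curves in a plane. Section 3 treats the regular embeddings, and section 4 compares
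them with the singular ones. Section 5 draws consequences for the mesons, and
section 6 lists open questions.

\section{D7-branes in dilaton-deformed backgrounds}

\subsection{The background}

In the coordinates of \cite{BEEGK} the Einstein frame metric and dilaton are
\beq
ds^2=H^{-1/2}B^{\delta/4}dx_4^2+H^{1/2}B^{(2-\delta)/4}
\Big(1-\frac{b^4}{w^4}\Big)\sum_{i=1}^6dw_i^2,\qquad e^{2\phi}=e^{2\phi_0}B^\Delta,
\eeq
where $B=(w^4+b^4)/(w^4-b^4)$, $H=B^\delta-1$, $\delta=1/(2b^4)$ and
$\Delta^2+\delta^2=10$. The probe fills the four Minkowski directions and a
four-dimensional surface $\Sigma$ in the $w_i$ space. We measure $w$ in units of
$b$. Up to a positive constant the Dirac-Born-Infeld (DBI) energy density is
\beq\label{Z}
E=\frac1{2\pi^2}\int_\Sigma Z\,d{\rm vol},\qquad
Z=(1+w^{-4})^{1+\Delta/2}(1-w^{-4})^{1-\Delta/2},
\eeq
with the flat volume element. The same functional describes the flow of
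\cite{Gub,KS}, with $\Delta=\sqrt6$, and the family of \cite{BY}, with
$|\Delta|<\sqrt6$. At $\Delta=0$ it describes the AdS black hole.

\subsection{Embedding of a D7-brane}

Let $\rho^2=w_1^2+\dots+w_4^2$. We take $\Sigma$ to be smooth, without boundary
and properly embedded in $w>1$. Outside a bounded set it is a graph
$w_6+iw_5=m+O(\rho^{-2})$ with gradient $O(\rho^{-3})$. The energy density at large
$\rho$ is then $\rho^3+\Delta/\rho+O(\rho^{-3})$, and we define
\beq
\E=\lim_{\Lambda\to\infty}\Big(E_{\rho\le\Lambda}-\tfrac14\Lambda^4-\Delta\ln\Lambda\Big).
\eeq

It is enough to study $SO(4)$ invariant surfaces. To see this, map each point of
$\Sigma$ with $\rho>0$ to the direction $n\in S^3$ of $(w_1,\dots,w_4)$. For almost
every $n$ the preimage is a one-manifold with exactly one end at infinity. The
component containing this end runs inwards to the axis $\rho=0$ or to the
singularity. Project it to a curve $\Gamma_n$ in the plane of $\rho$ and
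$L=|w_6+iw_5|$, which does not increase its length. The map to $S^3$ has Jacobian
at most $\rho^{-3}$, so by the coarea formula $\E[\Sigma]$ is at least the average
over $n$ of $\E[\Gamma_n]$, where a curve has energy
\beq
E[\Gamma]=\int_\Gamma\rho^3Z\sqrt{d\rho^2+dL^2}.
\eeq
Equality requires that there be no further components and that the phase of
$w_6+iw_5$ be constant, both along the curves and in $n$. Hence a unique minimising
curve gives a unique minimising surface.

Now let $L$ take either sign, and write
\beq
\rho=e^t\cos\theta,\qquad L=e^t\sin\theta,\qquad u=w^4=e^{4t},\qquad
\sigma=\tfrac\pi2-\theta .
\eeq
The energy is a length in the strip $t>0$, $|\theta|<\pi/2$,
\beq
E=\int f\sqrt{dt^2+d\theta^2},\qquad f=A(t)\cos^3\theta,\qquad
A=(2\cosh2t)^{1+\Delta/2}(2\sinh2t)^{1-\Delta/2}.
\eeq
A curve of mass $m$ will mean a locally Lipschitz curve with the above asymptotics
which runs inwards, with $t$ bounded along its inner end, until $t\to0$ or
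$|\theta|\to\pi/2$. If $\sup|\theta|=\pi/2$ we say that it {\it closes}, since the
$S^3$ then shrinks to zero. Surfaces that avoid the singularity give closing
curves.

We shall use two operations on curves.

{\it Splicing.} A curve may be joined to any other of the same mass by
interpolating over $\Lambda\le\rho\le2\Lambda$. This changes $\E$ by
$O(\Lambda^{-2})$.

{\it Rearrangement.} Moving inwards along a curve, replace $\theta$ by the largest
value of $|\theta|$ met so far. This preserves the asymptotics and increases
neither $\cos^3\theta$ nor $|d\theta|$. It strictly lowers $\E$ unless $|\theta|$
was already monotonic.

The dynamics is controlled by
\beq\label{h}
h=\frac{A'}A=(2+\Delta)\tanh2t+(2-\Delta)\coth2t=4\,\frac{u^2-\Delta u+1}{u^2-1}.
\eeq
For $\Delta>2$ this increases strictly from $-\infty$ to $4$, and vanishes at
$t_*=\ln w_*$. The circle $t=t_*$ is the spherical brane of \cite{ESW}. For
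$\Delta\le2$ we have $h>0$ and set $t_*=0$.

The symmetric embedding $\gs$ is the line $\theta=0$. Its energy up to $t$ is
$G(t)=\int_0^tA$. With $v=\tanh^22t$ and $a=\Delta/4$ one has
$A\,dt=v^{-a}(1-v)^{-2}dv$, so $G=\sum_{n\ge1}\frac n{n-a}v^{n-a}$. Using
$\frac n{n-a}=1+\frac an+\frac{a^2}{n(n-a)}$ and letting $v\to1$ gives
\beq\label{Esym}
\Es=-\frac12+a(1-\ln4)+a^2\sum_{n\ge1}\frac1{n(n-a)} .
\eeq

\section{Regular embeddings}

In this section $2<\Delta<4$.

\subsection{Existence of the solutions}

For a graph $t(\sigma)$ with slope $\tan\beta$, the equation of motion is
\beq\label{eom}
\frac{dt}{d\sigma}=\tan\beta,\qquad \frac{d\beta}{d\sigma}=h(t)-3\cot\sigma\tan\beta .
\eeq
Smoothness on the axis requires $\beta(0)=0$. The point $\sigma=0$ is a regular
singular point, and for each $t(0)=t_0=\ln w_0$ there is one such solution,
depending continuously on $t_0$.

Let $t_0>t_*$. Near the axis $\beta\simeq h(t_0)\sigma/4$. The angle $\beta$ cannot
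return to zero, where $\beta'=h>0$. Nor can it reach $\sigma$, where
$\beta'=h-3<1$. Thus $0<\beta<\sigma$ for all $0<\sigma<\pi/2$. The solution stays
in $w\ge w_0$ and is a decreasing graph $L(\rho)$ of slope $-\tan\omega$, with
$\omega=\sigma-\beta$. In these variables (\ref{eom}) becomes
\beq\label{flux}
\frac d{d\rho}\big(\rho^3\sin\omega\big)=\frac{\rho^3}w\,(4-h)\cos\beta>0 .
\eeq
By (\ref{h}) there is a constant $K$ with $4-h\le Kw^{-4}$ for $w\ge w_*$. Since
$w\ge\max(\rho,w_0)$, integration gives
\beq\label{slope}
\sin\omega\le\frac{5K}{4w_0}\,\max(\rho,w_0)^{-3}.
\eeq
Either the solution reaches $L=0$ at finite $\rho$, or it stays positive. In the
second case (\ref{flux}) and (\ref{slope}) give
\beq
L=m+\frac c{\rho^2}+o(\rho^{-2}),\qquad m\ge0,\qquad 2c=\lim\rho^3\sin\omega>0 .
\eeq

A solution that reaches $L=0$ crosses it transversally, since otherwise it would
coincide with $\gs$. The set of crossing values of $t_0$ is therefore open. It
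contains values just above $t_*$, because the circle $t=t_*$ crosses. For large
$w_0$, (\ref{slope}) shows that $L$ drops by only $O(w_0^{-3})$. So the crossing
set has a finite supremum $t_c>t_*$, and $m\to\infty$ as $t_0\to\infty$.

The bound (\ref{slope}) controls the tail uniformly in $t_0$, so $m$ is continuous
on $[t_c,\infty)$. If $m(t_c)$ were positive, the same bound would keep all nearby
solutions positive, contrary to the definition of $t_c$. Hence $m(t_c)=0$, and
every mass $m\ge0$ is realised by a positive regular solution $\gamma_m$. We write
$\Er=\E[\gamma_0]$.

\subsection{The solutions are minima}

Since $dA/dG=h$ is increasing, $A$ is a convex function of $G$. We exploit this in
a form that also applies to trial curves. Let $\gamma$ be a closing curve of mass
$m$, given by a smooth increasing function $t_\gamma(\sigma)$ of slope $\tan\beta$.
Define
\beq\label{defs}
\psi=\sin^3\sigma\sin\beta,\qquad d\nu=\sin^3\sigma\cos\beta\,d\sigma,\qquad
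\eta=\frac{d\psi}{d\nu},\qquad F(t,\eta)=A-\eta\,(G-\Es).
\eeq
We assume $\eta<4$. Then $\partial_tF=A(h-\eta)$, so $F$ decreases up to the point
where $h=\eta$ and increases afterwards. Call its minimum $F_{\min}(\eta)$. We
assume also that $F(t_\gamma,\eta)-F_{\min}$ is integrable against $\nu$.

We claim that every closing curve $\Gamma$ of mass $m$ with monotonic $\sigma$
satisfies
\beq\label{dual}
\E[\Gamma]-\E[\gamma]\ \ge\ \int_0^{\pi/2}
\big[F(t_\Gamma(\sigma),\eta)-F(t_\gamma(\sigma),\eta)\big]\,d\nu .
\eeq
Orient the curves outwards. By the Cauchy-Schwarz inequality,
\beq\label{CS}
f\sqrt{dt^2+d\sigma^2}\ \ge\ A\sin^3\sigma\,(\cos\beta\,d\sigma+\sin\beta\,dt)
=F\,d\nu+d\big[\psi\,(G-\Es)\big],
\eeq
with equality along $\gamma$. The total derivative contributes nothing on the axis,
where $\psi=0$. This proves (\ref{dual}) if $\Gamma$ agrees with $\gamma$ far out.
In general we splice $\Gamma$ to $\gamma$ at $\Lambda$ and rearrange. For fixed
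$\sigma<\pi/2$ this leaves $t_\Gamma(\sigma)$ unchanged once $\Lambda$ is large.
The integrand is bounded below by $F_{\min}-F(t_\gamma,\eta)$, so Fatou's lemma
gives (\ref{dual}) as $\Lambda\to\infty$.

The equation of motion (\ref{eom}) is exactly the statement $\eta=h(t_\gamma)$. For
$\gamma=\gamma_m$ the integrand of (\ref{dual}) is therefore positive wherever
$t_\Gamma\ne t_\gamma$. Together with rearrangement, this shows that {\it
$\gamma_m$ is the unique minimum among closing curves of mass $m$}, up to
$L\to-L$ when $m=0$.

\subsection{A bound on the condensate}

A useful massless trial curve is $L=u_0^{3/4}/w^2$, with $u_0>1$. Put
$y=\cos^2\sigma$ and $r=\sqrt{1+8y}\in[1,3]$. On this curve $u=u_0y^{-2/3}$ and
$\tan\beta=\frac13\tan\sigma$, and (\ref{defs}) gives
\beq\label{trial}
\psi=\frac{(9-r^2)^2}{64r},\qquad d\nu=\frac3{64}(9-r^2)\,|dr|,\qquad
s\equiv\frac\eta4=\frac14\Big(1+\frac3{r^2}\Big),\qquad 1-s=\frac{6y}{r^2}.
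\eeq
Both $F(t_\gamma,\eta)$ and $F_{\min}$ are $O(1+|\ln y|)$, so (\ref{dual}) applies.

By (\ref{h}), the minimum of $F$ is at the point where
\beq
(1-s)u=\tfrac12\big(\Delta+\sqrt{\Delta^2-4+4s^2}\big)>w_*^4 .
\eeq
On the trial curve, $(1-s)u=6u_0y^{1/3}/(1+8y)\le2^{2/3}u_0$, the maximum being at
$y=1/16$. Choose $u_0=2^{-2/3}w_*^4$, which exceeds $1$ for $\Delta\ge9/4$. Then
$F(t,\eta)$ is decreasing in $t$ for all $t\le t_\gamma(\sigma)$.

Let $\Gamma_-$ and $\Gamma_+$ be the pointwise minimum and maximum of the graphs
$t(\sigma)$ of $\gamma$ and $\gamma_0$. By (\ref{dual}),
$\E[\Gamma_-]\ge\E[\gamma]$. Since
$\E[\Gamma_-]+\E[\Gamma_+]=\E[\gamma]+\E[\gamma_0]$, it follows that
$\E[\Gamma_+]\le\E[\gamma_0]$. Uniqueness gives $\Gamma_+=\gamma_0$. Thus
$\gamma_0$ lies outside the trial curve, and
\beq\label{cbound}
c\ \ge\ u_0^{3/4}=\frac{w_*^3}{\sqrt2}\qquad(m=0).
\eeq
For the background of \cite{BEEGK} we have $w_*\approx1.289$ and so $c>1.51$,
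compared with the numerical value $1.86$ of \cite{ES}.

\section{Regular vs singular embeddings}

We set $m=0$ until section 4.5.

\subsection{Stability of the symmetric embedding}

A small displacement $\theta=\xi(t)$ of $\gs$, bounded at $t=0$ and $O(e^{-3t})$ at
infinity, changes the energy by $\frac12\int A(\xi'^2-3\xi^2)dt$. For $P=3\tanh2t$,
equation (\ref{h}) gives $P'+hP-P^2-3=3(3-\Delta)/\cosh^22t$. Moreover $AP\xi^2$
vanishes at both ends for $\Delta<4$. Hence
\beq
\int A(\xi'^2-3\xi^2)\,dt=\int A\Big[(\xi'+P\xi)^2+
\frac{3(3-\Delta)}{\cosh^22t}\,\xi^2\Big]dt .
\eeq
This is positive for $\Delta<3$. The function $\xi=(\cosh2t)^{-3/2}$ makes the
first term vanish, so it is an exact zero mode at $\Delta=3$ and a negative
direction for $\Delta>3$. Dependence on the $S^3$ only adds a positive gradient
term. This proves (C).

\subsection{There are only two candidates}

A brane might end on the singularity at an angle $\theta\ne0$. We now show that
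this never gives the minimum: {\it for $2<\Delta<4$ every massless curve has
\beq\label{two}
\E\ge\min(\Es,\Er),
\eeq
and equality is possible only for $\gs$ and $\gamma_0$.}

We first need shortest paths, which exist for any $\Delta<4$. Let $D(p)$ be the
infimum of the lengths of curves from $p$ to the axis or the singularity. It is
positive, finite and 1-Lipschitz. On a small geodesic sphere about $p$ there is a
point at which $D$ has dropped by the radius. As in the proof of the Hopf-Rinow
theorem, the geodesic through this point continues to lower $D$ at unit rate until
it reaches the axis or the singularity. So $D(p)$ is attained. If $p=(T,0)$ with
$T>t_*$, this geodesic stays in $t\le T$, since otherwise replacing $t$ by
$\min(t,T)$ would shorten it.

By splicing, it suffices to prove (\ref{two}) for such a geodesic continued along
$\theta=0$ for $t\ge T$. To settle the case of equality we must also consider a
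curve that minimises $\E$, for which we set $T=\infty$. We call curves of either
kind {\it extremal}. From each of its points with $t<T$, an extremal curve is a
shortest path to the axis or the singularity. By rearrangement we may take
$\theta\ge0$ and monotonic on it.

Let $\Gamma$ be extremal. If it closes, section 3.2 applies. Otherwise it reaches
$t=0$. At a critical point of $t$ the geodesic equation reads $\ddot t=h(t)$, in
flat arclength. Such a point is a strict minimum if $t>t_*$ and a strict maximum
if $t<t_*$, while $t=t_*$ would force the geodesic to be the circle. The first
critical point met moving inwards cannot be a maximum, and after a minimum $t$
could never decrease again. So there is none. Thus $\Gamma$ is a graph
$\theta_\Gamma(t)$ on $0<t<T$, with $\theta_\Gamma'=-\tan\alpha\le0$. Either
$\Gamma=\gs$, or $\theta_\Gamma>0$ throughout. It remains to show that
$\E[\Gamma]>\Es$ in the second case.

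The equation of motion is
$(\sin\alpha)'=-h\sin\alpha+3\tan\theta_\Gamma\cos\alpha$. The key step is to
introduce
\beq
\chi(\theta)=\frac{\sin\theta}{\cos^{2/3}\theta},\qquad
\Pi(t)=\frac{\sin\alpha(t)}{\chi(\theta_\Gamma(t))}\ge0 .
\eeq
The equation becomes
\beq\label{Pi}
\Pi'+h\Pi=U(\Pi,\theta_\Gamma),\qquad
U(\Pi,\theta)=\frac{3C\tan\theta}{\chi}+\frac{\Pi^2\chi'}{C},\qquad
C=\sqrt{1-\Pi^2\chi^2}.
\eeq
The function $U$ does not depend on the background, and it increases strictly with
$\theta$. Indeed, put $\lambda=\chi'/\chi=\cot\theta+\frac23\tan\theta$ and
$X=\Pi^2\chi^2/C^2$. Then $\partial_\theta C=-\lambda XC$, and
\begin{align}
\frac\chi C\,\partial_\theta U
&=\tan^2\theta+X\big(\lambda^2+\lambda'-3\lambda\tan\theta\big)+\lambda^2X^2\nonumber\\
&=(\tan\theta-\lambda X)^2+\tfrac49X\tan^2\theta\ >\ 0 .\label{square}
\end{align}

On the region $0\le\theta\le\theta_\Gamma(t)$, where $\Pi\chi\le\sin\alpha<1$,
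consider the one-form
\beq
\Omega=f\,\big(C\,dt-\Pi\chi\,d\theta\big).
\eeq
It restricts to the energy element on both $\gs$ and $\Gamma$. From (\ref{Pi}),
$\partial_t(f\Pi\chi)=f\chi\,U(\Pi,\theta_\Gamma)$, while direct differentiation
gives $\partial_\theta(fC)=-f\chi\,U(\Pi,\theta)$. Stokes' theorem on
$t_1\le t\le t_2$ therefore yields
\beq\label{stokes}
\big(E[\Gamma]-G\big)\Big|_{t_1}^{t_2}
=\iint f\chi\,\big[U(\Pi,\theta_\Gamma)-U(\Pi,\theta)\big]\,d\theta\,dt+S(t_1)-S(t_2),
\eeq
where $S(t)=\int_0^{\theta_\Gamma}f\Pi\chi\,d\theta$. We have
$0\le S\le A\,\theta_\Gamma\sin\alpha$. Hence $S(t_2)\to0$ as $t_2\to T$, because
$\theta_\Gamma(T)=0$ if $T$ is finite and $S=O(e^{-2t})$ if it is not. The double
integral is positive by (\ref{square}). Letting $t_1\to0$ gives $\E[\Gamma]>\Es$,
which completes the proof.

\subsection{There is only one transition}

We next show that {\it if $\gs$ is a minimum at $\Delta_2<4$, then it is the
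unique minimum at every $\Delta_1<\Delta_2$.} Subscripts will refer to these two
values.

Let $\Gamma$ be extremal at $\Delta_1$, so that
$\E_1[\Gamma]\le\E_{{\rm sym},1}$. Define
\beq
k(\tau)=E_1[\Gamma\cap\{t\le\tau\}]-G_1(\tau).
\eeq
For $\tau\le T$, suppose that $\Gamma$ first meets $t=\tau$ at an angle $\theta$.
From there it could go radially to the singularity at a cost
$G_1(\tau)\cos^3\theta$. As it is a shortest path,
$k(\tau)\le(\cos^3\theta-1)G_1(\tau)$. If it never meets $t=\tau$, then
$k=-G_1$. For $\tau\ge T$, $k$ is constant. So $k\le0$ everywhere, and $k<0$ for
small $\tau$ unless $\Gamma=\gs$.

The ratio $R=A_2/A_1=(\coth2t)^{(\Delta_2-\Delta_1)/2}$ decreases strictly to $1$.
Writing $R(t)=1+\int_t^\infty|R'|$, we obtain
\beq
\E_2[\Gamma]-\E_{{\rm sym},2}=\E_1[\Gamma]-\E_{{\rm sym},1}
+\int_0^\infty|R'(\tau)|\,k(\tau)\,d\tau .
\eeq
The right side is negative unless $\Gamma=\gs$, whereas the left side is
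non-negative by assumption. Thus every extremal curve at $\Delta_1$ is $\gs$.
Applied to finite $T$, this shows by splicing that $\gs$ is a minimum. Applied to
$T=\infty$, it shows that there is no other.

Define $\Delta_c$ as the supremum of the values $\Delta<4$ at which $\gs$ is a
minimum. Below $\Delta_c$ it is the unique minimum. Above $\Delta_c$ it is not a
minimum, and once we know $\Delta_c>2$, (\ref{two}) shows that $\gamma_0$ is the
unique one.

\subsection{Locating the transition}

Summing (\ref{Esym}) gives
\beq\label{Esnum}
\Es(11/4)=1.144\ldots,\qquad \Es(14/5)=1.277\ldots
\eeq
To bound $\Er$ we use the trial curve (\ref{trial}). Along it (\ref{CS}) is an
equality. The total derivative equals the counterterm up to $o(1)$, because
$1-\psi=O(w^{-6})$. Hence $\E[\gamma]=\int F(t_\gamma,\eta)d\nu$, and (\ref{dual})
gives
\beq\label{sandwich}
\int F_{\min}\,d\nu\ \le\ \Er\ \le\ \int F(t_\gamma,\eta)\,d\nu .
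\eeq

Expand $Z=\sum_kz_ku^{-k}$. From (\ref{Z}), $z_0=1$, $z_1=\Delta$ and
$(k+1)z_{k+1}=\Delta z_k+(k-3)z_{k-1}$. Thus
\beq
z_2=\tfrac12\Delta^2-1,\qquad z_3=\tfrac16\Delta(\Delta^2-4),\qquad z_4=\tfrac14\Delta z_3 .
\eeq
For $2<\Delta<4$ all $z_k$ are positive, and $z_{k+1}\le\max(z_k,z_{k-1})$ for
$k\ge3$. Since $A=uZ$ and $dG=\frac14Z\,du$,
\beq\label{Fseries}
F=(1-s)u+\Delta-s\Delta\ln u+\sum_{k\ge2}\Big(1+\frac s{k-1}\Big)z_ku^{1-k}.
\eeq
We write $\langle\,\cdot\,\rangle$ for the integral against
$\frac3{64}(9-r^2)dr$ over $[1,3]$. Elementary integration gives
\beq\label{moments}
\langle1\rangle=\tfrac7{16},\qquad\langle s\rangle=\tfrac14,\qquad
\langle s^2\rangle=\tfrac5{32},\qquad\langle s^3\rangle=\tfrac{17}{160}.
\eeq
Using $4s\,d\nu=d\psi$ and integrating by parts, one also finds
\beq\label{logs}
\langle s\ln(1-s)\rangle=\tfrac14\big(\ln\tfrac32-\tfrac{13}8\big),\qquad
\langle s\ln y\rangle=-\tfrac14\big(\ln4+\tfrac{19}{24}\big).
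\eeq

\paragraph{Lower bound at $\Delta=11/4$.}
Here $z_2=89/32$ and $z_3=209/128$. Drop the terms with $k\ge4$ from
(\ref{Fseries}), write $(1-s)u=\frac52e^x$, and use $e^{-x}\ge1-x$ and
$e^{-2x}\ge1-2x$. With $q=(1+\frac s2)(1-s)^2=1-\frac32s+\frac12s^3$ this gives
\beq
F\ge\tfrac52+\Delta+s\Delta\ln\tfrac{2(1-s)}5+\tfrac25z_2(1-s^2)+\tfrac4{25}z_3q
+\Big[\tfrac52(e^x-1-x)+\kappa x\Big],
\eeq
where
\beq
\kappa=\tfrac52-s\Delta-\tfrac25z_2(1-s^2)-\tfrac8{25}z_3q
=0.865-1.96625\,s+1.1125\,s^2-0.26125\,s^3 .
\eeq
The derivative of this cubic has no real zero. On $\frac13\le s\le1$ it falls from
$0.3235\ldots$ to $-\frac14$, so $|\kappa|<\frac13$. The minimum over $x$ of the
square bracket is $-\frac52[\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)]$ with
$\varepsilon=\frac25\kappa$, and this exceeds $-0.024$. Therefore
\beq
\Er\ge\tfrac7{16}\big(\tfrac52+\Delta-0.024\big)
+\tfrac\Delta4\big(\ln\tfrac35-\tfrac{13}8\big)+\tfrac9{80}z_2+\tfrac{37}{2000}z_3
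=1.161\ldots>\Es .
\eeq
By (\ref{two}), $\gs$ is the minimum at $\Delta=11/4$.

\paragraph{Upper bound at $\Delta=14/5$.}
Here $z_2=2.92$, $z_3=1.792$, $z_4=1.2544$ and $z_5<z_4$, so $z_k\le z_4$ for
$k\ge4$. Inserting $u=u_0y^{-2/3}$ in (\ref{Fseries}) gives
\beq\label{upper}
\Er\le u_0J_0+\Delta\Big(\tfrac7{16}-\tfrac16\big(\ln4+\tfrac{19}{24}\big)\Big)
-\tfrac\Delta4\ln u_0+\sum_{k\ge2}z_kJ_ku_0^{1-k},
\eeq
with $J_0=6\langle y^{1/3}r^{-2}\rangle$ and
$J_k=\langle(1+\frac s{k-1})y^{2(k-1)/3}\rangle$. The inequality of arithmetic and
geometric means gives
\beq
y^{1/3}\le\frac{3y}{r^2}+\frac{2r}9,\qquad y^{2/3}\le\frac{2y}r+\frac{r^2}{27},\qquad
y^{4/3}\le\frac{2y+y^2}3 .
\eeq
All remaining integrands are Laurent polynomials in $r$. In particular
$\langle(1+\frac s2)y\rangle=\frac{93}{640}$ and
$\langle(1+\frac s2)y^2\rangle=\frac{579}{8960}$. We obtain
\begin{align}
J_0&\le\tfrac1{16}(9\ln3-1)<0.5555, &
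J_2&\le\tfrac3{256}\big(19-\tfrac{15}4\ln3+\tfrac{176}{27}\big)<0.2508,\nonumber\\
J_3&\le\tfrac23\cdot\tfrac{93}{640}+\tfrac13\cdot\tfrac{579}{8960}<0.1185, &
J_k&\le\tfrac{579}{8960}<0.0647\quad(k\ge4).
\end{align}
Take $u_0=2.1$ and sum the terms with $k\ge4$ as a geometric series. In the order
of (\ref{upper}),
\beq
\Er<1.1666+0.2087-0.5193+0.3488+0.0482+0.0168<1.27<\Es .
\eeq
So $\gs$ is not a minimum at $\Delta=14/5$, and (\ref{main}) is proved. In terms of
the Constable-Myers parameter, at unit AdS radius, the transition lies in
$0.752<b<0.764$. It is of first order: by (\ref{cbound}) the condensate of the
ground state jumps from zero to more than $1.3$.

We can also complete the proof of (A). For $\Delta<2$ we have $A(0)=0$. Follow
$\gs$ down to $t=\epsilon$ and then close along the circle, at a cost
$\frac23A(\epsilon)\to0$. After rounding the corner, this gives regular embeddings
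with energy arbitrarily close to $\Es$. None attains it, since $\gs$ is the unique
minimum.

\subsection{Screening of the singularity}

Let $\Delta>\Delta_c$, and let $\Gamma$ be a curve of mass $m>0$ which does not
close. We may take $\theta\ge0$ on it. It starts outside $\gamma_0$ and ends on the
singularity, so it meets $\gamma_0$. Exchange the inner parts of the two curves at
a meeting point. This produces a closing curve $\Gamma'$ of mass $m$ and a massless
curve $\gamma'\ne\gamma_0$, with the same total energy as before. Since
$\E[\gamma']>\E[\gamma_0]$,
\beq
\E[\Gamma]>\E[\Gamma']\ge\E[\gamma_m].
\eeq
Thus $\gamma_m$ is the unique minimum for every mass.

The DBI action is not reliable near $w=1$, so it matters that this conclusion does
not rely on the divergence of $Z$ there. Choose $0<\epsilon<t_*$ with
\beq
G(\epsilon)<\Es-\Er ,
\eeq
and let curves end at no cost on $t=\epsilon$. The proof in section 4.2 applies
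without change to the strip $t>\epsilon$, because (\ref{stokes}) used only
$S(t_1)\ge0$. It gives (\ref{two}) with $\Es$ replaced by $\Es-G(\epsilon)$, which
still exceeds $\Er$. The exchange argument is also unchanged. Hence an embedding
that enters the shell $t<\epsilon$ already has more energy than $\gamma_m$ from its
part outside the shell. No non-negative contribution from inside can reverse this.
This completes the proof of (B).

\section{The Goldstone boson}

We close with the $S^3$ singlet scalar mesons on $\gamma_m$, for the
Constable-Myers backgrounds with $\Delta>2$. A fluctuation
$w_5=g(\rho)\sin k\cdot x$ about $w_6=L(\rho)$ obeys \cite{BEEGK}
\beq
(pg')'-Vg+M^2\mu g=0,\qquad p=\frac{\rho^3Z}{\sqrt{1+L'^2}},\qquad
V=\rho^3\sqrt{1+L'^2}\,\frac{Z'(w)}w<0,
\eeq
with $\mu=pHB^{(1-\delta)/2}(1-w^{-4})>0$. Normalisable modes are $O(\rho^{-2})$.
The background satisfies $(pL')'=VL$, and we have shown that $L>0$. Therefore
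\beq
M^2\int\mu g^2\,d\rho=\int(pg'^2+Vg^2)\,d\rho=\int pL^2\big[(g/L)'\big]^2d\rho\ \ge\ 0 .
\eeq
There is no tachyon. A massless mode must be proportional to $L$, which is
normalisable precisely when $m=0$. So there is exactly one Goldstone boson in this
channel at $m=0$, and none otherwise.

For $m>0$ take $g=L-m$ as a trial function. The background equation gives
$\int(pg'^2+Vg^2)=m\int|V|(L-m)$ and $\int|V|L=2c$. The lightest mass thus obeys
\beq
0<M_\pi^2<\frac{2mc}{\int\mu\,(L-m)^2\,d\rho}.
\eeq
This is a bound of Gell-Mann--Oakes--Renner form which holds at every mass. The
relation itself, as $m\to0$, was derived holographically in \cite{KMMW} and checked
numerically for this background in \cite{ES}.

For a fluctuation $\delta t(\sigma)$ within the $(\rho,w_6)$ plane, expanding
(\ref{dual}) shows that the second order change in energy is at least
$\frac12\int Ah'\,\delta t^2\,d\nu>0$. All these modes have $M^2>0$, including at
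$m=0$.

\section{Conclusions and open questions}

Three values of the dilaton exponent govern the massless probe. Above $\Delta=2$
there is a lowest regular embedding, and it breaks the chiral symmetry. Above
$\Delta_c$, which lies between $2.75$ and $2.8$, this embedding is the absolute
minimum. Above $\Delta=3$ the symmetric embedding is not even locally stable. The
background of \cite{BEEGK} lies beyond all three.

The backgrounds of \cite{GY,BY} lie below $\Delta_c$. For $2<\Delta\le\sqrt6$ their
symmetry breaking solutions exist and are the best regular embeddings. This range
includes $2<\Delta<12/5$, where \cite{BY} find no confinement. However, the
symmetric embedding has strictly lower DBI energy. Chiral symmetry breaking in
these ground states therefore requires that the resolution of the singularity
either forbid the brane from ending there or add a finite energy when it does.
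Whether it does so cannot be decided from the DBI action. Above $\Delta_c$ no such
assumption is needed.

We have enclosed $\Delta_c$ but not found it in closed form. Better trial curves in
(\ref{dual}) would narrow the interval. We have also left aside world-volume flux,
several flavours, and the stability of the backgrounds themselves. Finally, the
identity (\ref{square}) does not involve the weight $A$, so it should help to
determine the order of the chiral transition for other $SO(6)$ invariant
deformations.

\end{document}
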